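\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{The homology groups that occur for real toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, all sequences that occur as the rational Betti numbers of a real toric manifold. Besides the conditions satisfied by every closed manifold there is exactly one restriction: an orientable real toric manifold has Euler characteristic zero. In every dimension $n\ge 87$ we determine all possible homology groups with coefficients in $\Z[1/2]$, torsion included. Every possibility is realized by a projective variety.
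\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $n\ge1$. We call a sequence $(b_0,\ldots,b_n)$ of nonnegative integers \emph{admissible} if it has the following properties:
\begin{itemize}
\item $b_0=1$ and $b_n\le 1$.
\item If $b_n=1$, then $b_i=b_{n-i}$ for all $i$.
\item If $b_n=1$ or $n$ is odd, then $\sum_i(-1)^ib_i=0$.
\end{itemize}

A \emph{real toric manifold} is the real locus of a compact non-singular toric variety. On the complex side, the $g$-theorem of Stanley \cite{St} and Billera--Lee \cite{BL} lists all sequences of Betti numbers of projective simplicial toric varieties. They are symmetric and unimodal, and their growth is bounded by Macaulay's inequalities. By Davis--Januszkiewicz \cite{DJ}, the same restrictions apply to the $\Z_2$-Betti numbers of a projective real toric manifold.

The rational Betti numbers are harder to control. Suciu and Trevisan \cite{ST,Su} expressed them as sums of Betti numbers of $2^n$ simplicial complexes. Choi and Park \cite{CP1} evaluated these sums for the manifold $M(G)$ of a graph associahedron and obtained the $a$-numbers of the graph $G$, extending Henderson's result for the permutohedron \cite{He}. Computations for other families followed; see \cite{CPP,PPP,CY1,CYY}. The resulting sequences show many regularities, and Choi and Yoon \cite{CY2} have asked for an analogue of the $g$-theorem for those coming from graphs. We prove such an analogue for the class of all real toric manifolds.

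\begin{theorem}\label{thm:betti}
A sequence $(b_0,\ldots,b_n)$ is the sequence of rational Betti numbers of an $n$-dimensional real toric manifold if and only if it is admissible. The manifold can be chosen to be projective and to have no odd torsion in its homology.
\end{theorem}

\begin{remark}
The only condition that does not hold for all closed connected manifolds is the vanishing of the Euler characteristic in the orientable case. It fails for small covers, such as the surface of genus two. Since the Euler characteristic of the real locus is the signature of the complex variety \cite{LR}, this condition is a case of the vanishing theorem of Hattori and Masuda \cite{HM}. We include a short proof. The substance of Theorem~\ref{thm:betti} is that there is no further restriction.
\end{remark}

Choi and Park \cite{CP2} showed that real toric manifolds can have torsion of any odd order, and Cai and Choi \cite{CC} extended this to arbitrary order. These results give a torsion element, but they do not prescribe the rest of the homology or the dimension. Our second theorem prescribes all of these away from the prime $2$. Throughout the paper we write $R=\Z[1/2]$.

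\begin{theorem}\label{thm:torsion}
Let $n\ge87$, let $(b_0,\ldots,b_n)$ be admissible, and let $T_0,\ldots,T_n$ be finite abelian groups of odd order. There is an $n$-dimensional real toric manifold $M$ with
$$H_i(M;R)\cong R^{b_i}\oplus T_i\qquad(0\le i\le n)$$
if and only if the following conditions hold:
\begin{enumerate}[\rm(T1)]
\item $T_i=0$ unless $2\le i\le n-3$.
\item If $b_n=1$, then $T_i\cong T_{n-1-i}$ for all $i<n$. If in addition $n$ is odd, then $T_{(n-1)/2}\cong T\oplus T$ for some group $T$.
\end{enumerate}
The manifold can be chosen to be projective.
\end{theorem}

Conditions (T1) and (T2) are necessary in every dimension, so Theorem~\ref{thm:betti} gives the complete answer over $R$ for $n\le4$. We do not know whether they are sufficient for $5\le n\le86$, and we have not tried to optimize the bound. We make no claim about $2$-primary torsion. Taking $n$ even and $b_n=0$ gives two corollaries.

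\begin{corollary}
Every sequence $1,b_1,\ldots,b_k,0,0,\ldots$ of nonnegative integers is the sequence of rational Betti numbers of a projective real toric manifold in each even dimension greater than $k$.
\end{corollary}

Thus any unimodality or growth property of the $a$-numbers must come from the graphs, and cannot come from toric geometry alone.

\begin{corollary}
A finite connected complex $L$ has the $R$-homology of a real toric manifold if and only if $H_1(L;\Z)$ has no odd torsion.
\end{corollary}

Our starting point is the role of parity in \cite{CP1}. For connected $G$, the manifold $M(G)$ is an iterated blow-up of a projective space, and only even subgraphs contribute to its homology. In general, a real blow-up along a center of odd codimension does not change the homology over $R$, while a blow-up along a center of even codimension has the same effect as deleting the center. This principle underlies the work of Rains \cite{Ra} on real De Concini--Procesi models. We use blow-ups that do not change the homology to manufacture centers with prescribed twisted homology, and then we delete those centers. The difficulty is that a blow-up normally changes many of the $2^n$ Suciu--Trevisan summands at once, whereas we must be able to add a single cyclic group and nothing else.

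Section~\ref{sec:twisted} fixes notation for twisted homology and lists the initial examples. Section~\ref{sec:pre} proves the necessity of the conditions and describes the effect of blow-ups. In Section~\ref{sec:circle} we add free summands to the homology of a non-orientable real toric manifold, and in Section~\ref{sec:torsion} we add torsion. The two theorems are proved in Section~\ref{sec:proof}.

\section{Twisted homology: definition and examples}\label{sec:twisted}

Homology and cohomology have coefficients in $R$ from now on. A map is an \emph{equivalence} if it induces an isomorphism on homology.

\begin{definition}
For a space $A$ and $\alpha\in H^1(A;\Z_2)$, let $H_*(A;\alpha)$ be the homology with coefficients in $R$ twisted by the sign character $\alpha$. We say that $A$ is \emph{$\alpha$-acyclic} if it vanishes in all degrees, including degree $0$. When it is free, we write $p(A;\alpha)$ for its Poincar\'e polynomial.
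\end{definition}

Pullbacks and restrictions of $\alpha$ are again denoted by $\alpha$. A fiber bundle is $\alpha$-acyclic if its fibers are. By the Mayer--Vietoris sequence, so is the union of a finite family of $\alpha$-acyclic subpolyhedra that is closed under nonempty intersections.

For a closed $n$-manifold $M$ put $o_M=w_1(M)$, or simply $o$. For compact subpolyhedra $B\subseteq A\subseteq M$ we have the duality
\begin{equation}\label{eq:duality}
H^i(M\setminus B,M\setminus A;\alpha)\cong H_{n-i}(A,B;\alpha+o_M),
\end{equation}
and the same holds with homology and cohomology interchanged.

\begin{example}
Let $\eta\in H^1(\RP^k;\Z_2)$ be the class of the Hopf bundle. Then
\begin{equation}\label{eq:rp}
\begin{array}{lll}
p(\RP^k;0)=1, & p(\RP^k;\eta)=t^k & \text{if $k$ is even},\\
p(\RP^k;0)=1+t^k,\quad & p(\RP^k;\eta)=0\quad & \text{if $k$ is odd}.
\end{array}
\end{equation}
For even $k\ge2$, the exact sequence of the pair gives
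\begin{equation}\label{eq:twopoints}
p(\RP^k\setminus\{\text{two points}\};\eta)=t^{k-1}.
\end{equation}
\end{example}

\begin{example}
Let $k$ be odd and let $\xi$ be a sum of $k+1$ real line bundles over $B$. The fibers of $\PP(\xi)\to B$ are homology spheres over $R$, their orientation class is $w_1(\xi)$, and there is a section. Hence, for $\alpha\in H^1(B;\Z_2)$,
\begin{equation}\label{eq:bundle}
H_i(\PP(\xi);\alpha)\cong H_i(B;\alpha)\oplus H_{i-k}(B;\alpha+w_1(\xi)).
\end{equation}
In particular, let $N$ be the real locus of a projective toric manifold $X$ of dimension $n-1$, and let $S(N)$ be the real locus of the projective toric manifold $\PP(\mathcal O_X\oplus K_X)$. By \eqref{eq:bundle} and Poincar\'e duality,
\begin{equation}\label{eq:circlebundle}
H_i(S(N))\cong H_i(N)\oplus H^{n-i}(N).
\end{equation}
\end{example}

\begin{example}\label{ex:base}
The following projective real toric $n$-manifolds are non-orientable and have free homology.
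\begin{enumerate}[(a)]
\item For even $n$, the product of $\RP^{n-2}$ with the surface obtained from $\RP^2$ by $b$ blow-ups at torus-fixed points. Its Poincar\'e polynomial is $1+bt$.
\item For odd $n$ and odd $i\le n-2$, the product $\RP^i\times\RP^{n-i}$. Its Poincar\'e polynomial is $1+t^i$.
\end{enumerate}
\end{example}

\section{Preliminaries}\label{sec:pre}

\subsection{Real toric manifolds and the necessary conditions}

We refer to \cite{Fu,DJ} for the following facts. Let $M$ be the real toric manifold of a complete non-singular fan in $\R^n$. We identify a cone with its set of primitive generators, so that the cones form a simplicial $(n-1)$-sphere $K$. Each generator $v$ gives a hypersurface $D_v\subset M$, called a \emph{divisor}, with dual class $[D_v]\in H^1(M;\Z_2)$, and $o_M=\sum_v[D_v]$.

Each cone $\sigma$ gives a \emph{stratum} $M_\sigma=\bigcap_{v\in\sigma}D_v$. It is a real toric manifold of codimension $|\sigma|$, and its normal bundle is a sum of line bundles indexed by $\sigma$. Strata of dimension zero are called \emph{fixed points}. The one-dimensional strata generate $H_1(M;\Z_2)$. The value of $[D_v]$ on such a stratum is the coefficient of $v$, modulo $2$, in the linear relation among the generators of the two adjacent maximal cones.

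For a homomorphism $\omega\colon\Z^n\to\Z_2$, let $K_\omega$ be the subcomplex of $K$ induced on the vertices with $\omega(v)=1$.

\begin{theorem}[\cite{ST,CP2}]\label{thm:formula}
We have $H_i(M)\cong\bigoplus_\omega\widetilde H_{i-1}(K_\omega)$, where $\widetilde H_{-1}(\varnothing)=R$.
\end{theorem}

\begin{proposition}\label{prop:necessary}
The Betti numbers of a real toric manifold are admissible, and the torsion subgroups $T_i$ of $H_i(M)$ satisfy {\rm(T1)} and {\rm(T2)}.
\end{proposition}

\begin{proof}
The group $\widetilde H_{i-1}(K_\omega)$ is free for $i\le1$. By Alexander duality it is isomorphic to $\widetilde H^{n-1-i}(K\setminus K_\omega)$, which is free for $i\ge n-2$. This proves (T1).

Suppose that $b_n=1$. By Theorem~\ref{thm:formula} there is a $w$ with $K_w=K$. Then $K_\omega$ and $K_{\omega+w}$ are induced on complementary vertex sets, so $\widetilde H_{i-1}(K_\omega)$ and $\widetilde H_{n-2-i}(K_{\omega+w})$ have isomorphic torsion. Since $w\ne0$, this proves (T2).

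As $M$ is closed and connected, it only remains to show that $\chi(M)=0$ when $b_n=1$. We use a generating function argument familiar from \cite{Br}. Each lattice point lies in the relative interior of exactly one cone, so there is an identity of formal series
$$\sum_{u\in\Z^n}x^u=\sum_{\sigma\in K}\ \prod_{v\in\sigma}(x^v+x^{2v}+\cdots).$$
Multiplication by $\prod_v(1-x^v)$ annihilates the left side. We obtain the identity of Laurent polynomials
$$\sum_{\sigma\in K}\ \prod_{v\in\sigma}x^v\prod_{v\notin\sigma}(1-x^v)=0.$$
Substituting $x^u=(-1)^{w(u)}$ gives $\sum_\sigma(-2)^{-|\sigma|}=0$. Since $M$ is the disjoint union of the orbits $(\R^*)^{n-|\sigma|}$, we conclude that $\chi(M)=\sum_\sigma(-2)^{n-|\sigma|}=0$.
\end{proof}

\subsection{Blow-ups and even arrangements}

All blow-ups in this paper are along strata. Blowing up $M_\tau$ amounts to the stellar subdivision of $\tau$ with new generator $\sum_{v\in\tau}v$, and it preserves projectivity. If $\pi\colon M'\to M$ is the blow-up along a stratum of codimension $c$, with exceptional divisor $E$, then
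\begin{equation}\label{eq:w1}
o_{M'}=o_M+(c-1)[E],
\end{equation}
and $[E]$ restricts to $\eta$ on the fibers $\RP^{c-1}$ of $E$.

\begin{lemma}\label{lem:odd}
If $c$ is odd, then $o_{M'}=o_M$, and $\pi^{-1}(U)\to U$ is an equivalence for every open set $U\subseteq M$.
\end{lemma}

\begin{proof}
The map $\pi$ is proper, and its fibers have the homology of a point by \eqref{eq:rp}. Apply the Vietoris--Begle theorem and \eqref{eq:w1}.
\end{proof}

\begin{definition}
An \emph{arrangement} in $M$ is a family $\A$ of strata that is closed under nonempty intersections. Its union is denoted by $|\A|$. It is \emph{even} if all its members have positive even codimension.
\end{definition}

Let $Z\in\A$ have least dimension. Every other member contains $Z$ or misses it. After blowing up $Z$, the strict transforms of the other members form an arrangement $\A'$, and they are transverse to the exceptional divisor. Repeating this until no member is left gives the \emph{wonderful blow-up} $M_\A\to M$, as in \cite{DP}. The next lemma is a form of the principle from \cite{Ra} mentioned in the introduction.

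\begin{lemma}\label{lem:even}
If $\A$ is even, then the inclusion $M\setminus|\A|\to M_\A$ induces an isomorphism on $H_*(-;\alpha)$ for every $\alpha\in H^1(M;\Z_2)$.
\end{lemma}

\begin{proof}
Let $M'$ be the blow-up along $Z$, with exceptional divisor $E$. By induction it suffices to treat the inclusion $M\setminus|\A|\to M'\setminus|\A'|$. By \eqref{eq:duality} and excision, its relative cohomology is
$$H_{n-*}(E,\,E\cap|\A'|;\ \alpha+o_{M'}).$$
The divisor $E$ and its nonempty intersections with members of $\A'$ are bundles of odd-dimensional projective spaces over $Z$. By \eqref{eq:w1}, the class $\alpha+o_{M'}$ restricts to $\eta$ on their fibers. So all of them are $(\alpha+o_{M'})$-acyclic by \eqref{eq:rp}, and the relative cohomology vanishes.
\end{proof}

\section{Blow-ups over an orientation-reversing circle}\label{sec:circle}

In this section and the next, $M$ is a non-orientable real toric manifold of dimension $n\ge3$. We fix a one-dimensional stratum $C$ on which $o_M$ is nonzero. Note that $C$ is $o$-acyclic.

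\begin{definition}
A \emph{preparation} of $M$ is a composite $\pi\colon M'\to M$ of blow-ups in which each center either
\begin{itemize}
\item has odd codimension, or
\item is mapped into $C$ and is $o$-acyclic, where $o$ is the orientation class of the manifold being blown up.
\end{itemize}
Let $Y$ be a real toric manifold and $\alpha,\beta\in H^1(Y;\Z_2)$. We say that $(Y,\alpha)$ \emph{occurs} if, for some preparation, $Y$ can be identified as a real toric manifold with a stratum $M'_\sigma\subseteq\pi^{-1}(C)$ so that $o_{M'}|_Y=\alpha$. We say that $(Y,\alpha,\beta)$ \emph{occurs} if moreover $|\sigma|\ge2$ and $[D_v]|_Y=\beta$ for some $v\in\sigma$.
\end{definition}

\begin{lemma}\label{lem:split}
Let $\pi\colon M'\to M$ be a preparation and let $A\subseteq\pi^{-1}(C)$ be a union of strata. Then
$$H^i(M'\setminus A)\cong H^i(M)\oplus H_{n-1-i}(A;o_{M'}).$$
\end{lemma}

\begin{proof}
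We claim that $\pi$ and the inclusion $M'\setminus\pi^{-1}(C)\to M'$ are equivalences. For the trivial preparation this follows from \eqref{eq:duality}. A blow-up in odd codimension preserves the claim by Lemma~\ref{lem:odd}. Let $M''\to M'$ be the blow-up along an $o$-acyclic stratum $Z\subseteq\pi^{-1}(C)$ of even codimension. The inclusions of $M'\setminus Z$ in $M'$ and in $M''$ are equivalences, by \eqref{eq:duality} and Lemma~\ref{lem:even} respectively. Hence $M''\to M'$ is an equivalence. The complement of the preimage of $C$ has not changed, so the claim follows.

The inclusion in the claim factors through $M'\setminus A$. Therefore $H^i(M')\to H^i(M'\setminus A)$ is split injective for all $i$. Its cokernel is $H^{i+1}(M',M'\setminus A)$, which is $H_{n-1-i}(A;o)$ by \eqref{eq:duality}.
\end{proof}

A stratum can be blown up along centers of either parity at no cost to the ambient manifold.

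\begin{lemma}\label{lem:free}
Let $Y'$ be an iterated blow-up of $Y$. If $(Y,\alpha)$ occurs, then so does $(Y',\alpha)$. If $(Y,\alpha,\beta)$ occurs, then so does $(Y',\alpha,\beta)$.
\end{lemma}

\begin{proof}
We may assume that $Y'$ is the blow-up of $Y=M'_\sigma$ along $M'_{\sigma\sqcup\tau}$, where $|\tau|\ge2$. Choose $u\in\sigma$, with $u\ne v$ in the case of a triple. Let $\tau'$ be whichever of $\tau$ and $\tau\cup\{u\}$ has odd cardinality, and blow up $M'_{\tau'}$. The cone $\sigma$ survives and its quotient fan is subdivided at $\tau$, so its stratum is now $Y'$. The class $o$ is pulled back by Lemma~\ref{lem:odd}. The class $[D_v]$ is pulled back because the center is not contained in $D_v$.
\end{proof}

\begin{lemma}\label{lem:supply}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Suppose that $(\RP^m,\alpha)$ occurs and $1\le k\le n-2-m$. Then $(\PP(\xi),\alpha)$ occurs for some sum $\xi$ of $k+1$ line bundles over $\RP^m$. If $k$ is odd, $\xi$ can be chosen orientable.
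\item For $1\le k\le n-3$, a pair $(B_k,\alpha)$ occurs in which $B_k$ is $\alpha$-acyclic of dimension $k+1$.
\item For $0\le m\le n-3$, the pair $(\RP^m,\eta)$ occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\RP^m=M'_\sigma$. Choose $\tau\subseteq\sigma$ whose cardinality is the odd one of $k+1$ and $k+2$, and blow up $M'_\tau$. The part of the exceptional divisor over $\RP^m$ is the projectivization of a sum of $|\tau|$ line bundles. Any $k+1$ of them define a stratum $\PP(\xi)$, and $o$ is pulled back. If $k$ is odd, we omit one of $k+2$ line bundles. There are at most two isomorphism classes of real line bundles over $\RP^m$, and exactly one appears an odd number of times. Omitting a bundle of that class makes $\xi$ orientable.

(b) Apply (a) to $(C,o)=(\RP^1,\eta)$. The resulting bundle is acyclic for this class, by \eqref{eq:rp} if $k$ is even and by \eqref{eq:bundle} if $k$ is odd.

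(c) Blow up $C$ if $n$ is odd, and $B_1$ if $n$ is even. The center is $o$-acyclic and has even codimension $c\ge n-2$. The fiber over a fixed point is a stratum $\RP^{c-1}$ on which $o$ restricts to $\eta$. Take a coordinate subspace of it.
\end{proof}

\begin{proposition}\label{prop:addfree}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $n$ be even and $2\le i\le n-1$. Some iterated blow-up of $M$ has the homology of $M$ with one summand $R$ added in degree $i$.
\item Let $n$ be odd, and let $i,i'\in\{1,\ldots,n-1\}$ have opposite parity. Some iterated blow-up of $M$ has the homology of $M$ with one summand $R$ added in each of the degrees $i$ and $i'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $j=n-1-i$ and, in case (b), $j'=n-1-i'$. It suffices to find an occurring pair $(Y,\alpha)$ such that $n-\dim Y$ is even and $p(Y;\alpha)$ equals $t^j$ in case (a), or $t^j+t^{j'}$ in case (b). Indeed, blowing up $Y$ then has the required effect by Lemmas~\ref{lem:even} and~\ref{lem:split}.

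(a) Here $0\le j\le n-3$. If $j$ is even, take $(\RP^j,\eta)$. If $j$ is odd, let $Y$ be the blow-up of $B_j$ at a fixed point, which occurs by Lemma~\ref{lem:free}. By Lemma~\ref{lem:even} it has the twisted homology of the complement of a point in an $\alpha$-acyclic $(j+1)$-manifold. Thus $p(Y;\alpha)=t^j$.

(b) We may assume $0\le j<j'\le n-2$. Put $k=j'-j$, which is odd, and let $m$ be the even one of $j$ and $j+1$. Then $m+k\le n-2$, since $j'\le n-3$ when $j$ is odd. By Lemma~\ref{lem:supply}, the pair $(\PP(\xi),\eta)$ occurs for an orientable sum $\xi$ of $k+1$ line bundles over $\RP^m$. Its dimension is odd, and its Poincar\'e polynomial is $t^m(1+t^k)$ by \eqref{eq:bundle}. If $j$ is even, we are done.

If $j$ is odd, let $Y$ be the blow-up of $\PP(\xi)$ along the fibers over two fixed points. It occurs by Lemma~\ref{lem:free}. By Lemma~\ref{lem:even}, \eqref{eq:twopoints} and \eqref{eq:bundle}, we have $p(Y;\eta)=t^{m-1}(1+t^k)=t^j+t^{j'}$.
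\end{proof}

To produce torsion we need a larger supply of strata.

\begin{lemma}\label{lem:product}
Let $Y=\RP^{k_1}\times\cdots\times\RP^{k_s}$, where all $k_i\ge1$ and $\sum_i(k_i+2)\le n-3$. Then $(Y,\alpha,\beta)$ occurs for all $\alpha,\beta\in H^1(Y;\Z_2)$.
\end{lemma}

\begin{proof}
Let $\alpha_i$ and $\beta_i$ be the values of $\alpha$ and $\beta$ on a line in the $i$-th factor. Realize $B_{n-3}$ as a stratum $M'_{\{a,b\}}$, and choose a maximal cone $\{a,b,v,e_1,\ldots,e_{n-3}\}$. Blow up $B_{n-3}$, with new generator $r=a+b$. The divisor $D_r$ is mapped into $C$. It is a circle bundle, and $o$ is nonzero on its fibers.

Choose disjoint sets $I_1,\ldots,I_s\subseteq\{e_1,\ldots,e_{n-3}\}$ and put
$$\tau_i=\begin{cases}I_i\cup\{r\},&\text{if }\beta_i=0,\\ I_i\cup\{r,v\},&\text{if }\beta_i=1.\end{cases}$$
We choose the sizes $|I_i|\in\{k_i+1,k_i+2\}$ so that $|\tau_i|-1\equiv\alpha_i\pmod2$. Now blow up the strata of $\tau_1,\ldots,\tau_s$ in turn, with new generators $x_1,\ldots,x_s$.

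Each center is a union of fibers of $D_r$, so the strict transform of $D_r$ remains a circle bundle. The class $o$ remains nonzero on its fibers, because a general fiber misses the center. Hence every center is $o$-acyclic, and we have a preparation.

Let $\sigma$ consist of $a,r,v,x_1,\ldots,x_s$ and those $e_l$ that lie in no $I_i$. The maximal cones containing $\sigma$ are obtained by adding all but one element of each $I_i$. The relations among these generators are
$$\sum_{u\in\tau_i}u-x_i=0\qquad(1\le i\le s).$$
Thus the stratum of $\sigma$ is $\prod_i\RP^{|I_i|-1}$. On a line in its $i$-th factor, $[D_v]$ takes the value $\beta_i$ and $o$ takes the value $|\tau_i|-1\equiv\alpha_i$. Take a product of coordinate subspaces in it.
\end{proof}

\section{Arrangements that create torsion}\label{sec:torsion}

The plane $\RP^2$ has the homology of a point. We can therefore use it in place of an interval and build complexes out of strata of even dimension.

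\begin{lemma}\label{lem:comb}
Let $Q$ be a finite simplicial complex of dimension at most $2$. There are an iterated blow-up $W$ of $\RP^4$, an arrangement $\mathcal C$ in $W\times W\times W$ whose members have even dimension, and a map $f\colon|\mathcal C|\to Q$ with the following property. For each subcomplex $L\subseteq Q$, the set $f^{-1}(L)$ is a union of members of $\mathcal C$, and $f^{-1}(L)\to L$ is an equivalence.
\end{lemma}

\begin{proof}
Start with a coordinate plane $S_0\subset\RP^4$ and blow up a coordinate line in it. The strict transform of $S_0$ is again a projective plane. The fibers over the two fixed points of the line are disjoint projective planes $S_1$ and $S'_1$, each meeting $S_0$ in one point. Next blow up the coordinate line of $S_1$ that misses $S_0$, obtaining $S_2$ and $S_2'$, and continue.

After $N$ steps we have a manifold $W$ containing a chain of planes $S=S_0\cup\cdots\cup S_N$ and disjoint planes $S'_1,\ldots,S'_N$, each of which meets $S$ in one point. Let $\Gamma$ be the union of all these planes, and choose fixed points $p_i\in S'_i\setminus S$.

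Let $\Lambda$ be the star graph with $N$ edges. Choose a map $g\colon\Gamma\to\Lambda$ for which the preimages of the center, the $i$-th leaf and the $i$-th closed edge are $S$, $p_i$ and $S\cup S_i'$. These sets have the homology of a point, and hence so does the preimage of each closed cell under $g^3\colon\Gamma^3\to\Lambda^3$. By the Mayer--Vietoris sequence, $g^3$ is an equivalence over every cubical subcomplex.

The points of $\Lambda^3$ with at least one coordinate at a leaf form the join of three sets of $N$ points, and every simplex of this join is a union of cubical cells. For large $N$, coloring barycenters by dimension embeds the barycentric subdivision of $Q$ in the join. Let $f$ be the restriction of $g^3$ to the preimage of $Q$. Let $\mathcal C$ consist of those products of planes and fixed points of $\Gamma$ that lie in this preimage.
\end{proof}

\begin{proposition}\label{prop:moore}
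Let $q\ge3$ be odd, $j\ge0$ and $e\in\{1,2\}$. There are a product $Y=\prod_i\RP^{k_i}$ with $\sum_i(k_i+2)\le j+43$, classes $\alpha,\beta\in H^1(Y;\Z_2)$, and an arrangement $\A$ in an iterated blow-up $V$ of $Y$ such that
\begin{enumerate}[\rm(a)]
\item the dimension of every member of $\A$ is congruent to $e$ modulo $2$,
\item $|\A|$ is $\beta$-acyclic,
\item $H_*(|\A|;\alpha)$ is $\Z_q$ in degree $j+1$ and zero in all other degrees.
\end{enumerate}
\end{proposition}

\begin{proof}
We first treat $j=0$. Consider the mapping torus
$$Q=S^1\times[0,5]\big/\,(z,5)\sim(z^{q+1},0).$$
Let $Q_0$ be the image of $\{1\}\times[0,5]$, and let $Q_k$ be the image of $S^1\times[k-1,k]$ for $1\le k\le5$. Triangulate $Q$ so that these are subcomplexes, and take $W$, $\mathcal C$ and $f$ from Lemma~\ref{lem:comb}.

Put $F_0=\RP^1\times\RP^2\times\RP^2$. Choose a fixed point $*\in\RP^1$, a coordinate line $\ell\subset\RP^2$ and a fixed point $y\in\ell$. Define strata of $F_0$ by
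\begin{align*}
F_1=F_5&=*\times\ell\times y,& F_2&=*\times\RP^2\times\ell,\\
F_3&=*\times y\times\ell,& F_4&=*\times\ell\times\RP^2.
\end{align*}
All $F_k$ have odd dimension, and $F_1\subset F_2\supset F_3\subset F_4\supset F_5$. The inclusions $F_3\subset F_2$ and $F_5\subset F_4$ are equivalences, whereas $F_1\subset F_2$ induces zero in positive degrees. The same holds for the Cartesian powers $F_k^e$.

Let $Y=F_0^e\times(\RP^4)^3$ and $V=F_0^e\times W^3$, and put
$$\A=\{F_k^e\times Z\mid 0\le k\le5,\ Z\in\mathcal C,\ f(Z)\subseteq Q_k\}.$$
Whenever $Q_k$ meets $Q_l$, one of $F_k$ and $F_l$ contains the other. So $\A$ is an arrangement, and (a) holds.

Let $\beta$ be the sum of the Hopf classes of all $3e$ factors of $F_0^e$. Every member of $\A$ has a circle factor on which $\beta$ is nonzero, which proves (b).

Let $\alpha$ be the sum of the Hopf classes of the $e$ factors $\RP^1$ of $F_0^e$. Then $F_0^e\times f^{-1}(Q_0)$ is $\alpha$-acyclic, and $\alpha$ vanishes on the union of the other five pieces $F_k^e\times f^{-1}(Q_k)$. By excision and Lemma~\ref{lem:comb}, $H_*(|\A|;\alpha)$ is the untwisted homology of the union of the pairs
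$$P_k=F_k^e\times(Q_k,\,Q_k\cap Q_0)\qquad(1\le k\le5).$$
These pairs are glued cyclically, and the inclusion $P_k\cap P_{k+1}\to P_k$ is an equivalence for every $k$ modulo $5$. Hence the other inclusions $P_{k-1}\cap P_k\to P_k$ give maps $H_*(P_{k-1})\to H_*(P_k)$. Their composite around the cycle is an endomorphism $\varphi$ of $H_*(P_1)=H_{*-1}(F_1^e)$, and the Mayer--Vietoris sequence reduces to
$$\cdots\to H_i(P_1)\xrightarrow{\,1-\varphi\,}H_i(P_1)\to H_i(|\A|;\alpha)\to H_{i-1}(P_1)\to\cdots.$$
On $H_1(P_1)=R$ the map $\varphi$ is multiplication by $q+1$. In higher degrees it is zero, because it factors through $F_1^e\subset F_2^e$. This proves (c). For this $Y$ we have $\sum(k_i+2)=11e+18\le40$.

For even $j>0$, multiply $Y$, $V$ and all members of $\A$ by $\RP^j$, and add its Hopf class to $\alpha$. For odd $j$, multiply $Y$ by $\RP^{j+1}$ and add its Hopf class to $\alpha$, and multiply $V$ and all members of $\A$ by the blow-up of $\RP^{j+1}$ at two fixed points. In both cases the new factor has even dimension, and its twisted Poincar\'e polynomial is $t^j$ by \eqref{eq:rp}, \eqref{eq:twopoints} and Lemma~\ref{lem:even}. The K\"unneth formula finishes the proof.
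\end{proof}

Deleting such an arrangement only creates torsion in high degrees. To reach the low degrees as well, we place the arrangement in a divisor and delete its preimage in the wonderful blow-up of that divisor. The next proposition shows that this deletion can also be imitated by blow-ups. It holds for every real toric manifold.

\begin{proposition}\label{prop:link}
Let $D$ be a divisor of a real toric $n$-manifold $N$, and let $\A$ be an even arrangement in $D$. The strict transform of $D$ in $N_\A$ is $D_\A$. Let $E\subset D_\A$ be the preimage of $|\A|$.
\begin{enumerate}[\rm(a)]
\item Some iterated blow-up of $N_\A$ has the homology of $N_\A\setminus E$.
\item With $o=o_N$, there is an exact sequence
\begin{multline*}
\cdots\to H^{n-2-i}(|\A|;[D])\to H_i(E;o)\\
\to H_i(|\A|;o)\to H^{n-1-i}(|\A|;[D])\to\cdots.
\end{multline*}
\end{enumerate}
\end{proposition}

\begin{proof}
All centers of $N_\A\to N$ have odd codimension, so the orientation class of $N_\A$ is $o$.

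(a) Let $E_1,\ldots,E_r$ be the exceptional divisors of $D_\A\to D$, in the order of their creation. Put $E_{>k}=\bigcup_{l>k}E_l$, so that $E=E_{>0}$. Starting from $N_0=N_\A$, let $N_k$ be the blow-up of $N_{k-1}$ along $E_k$, with exceptional divisor $\widetilde E_k$. Each center is a divisor of $D_\A$, so we may identify the strict transform of $D_\A$ in every $N_k$ with $D_\A$. Then $\widetilde E_k\cap D_\A=E_k$, and \eqref{eq:w1} gives
\begin{equation}\label{eq:ok}
o_{N_k}|_{D_\A}=o+[E_1]+\cdots+[E_k].
\end{equation}

It suffices to show that each inclusion $N_{k-1}\setminus E_{>k-1}\to N_k\setminus E_{>k}$ is an equivalence. By \eqref{eq:duality} its relative cohomology is
$$H_{n-*}(\widetilde E_k,\,E_k\cap E_{>k};\ o_{N_k}).$$
The divisor $\widetilde E_k$ is a circle bundle with $o_{N_k}$ nonzero on the fibers, so it is $o_{N_k}$-acyclic. We must prove the same for $E_k\cap E_{>k}$.

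Let $Z$ be the center of the $k$-th blow-up of $D$. When $E_k$ is created, it is a bundle over $Z$ whose fiber is an odd-dimensional projective space $P$. The remaining members of the arrangement cut out an arrangement $\mathcal W$ of proper odd-dimensional coordinate subspaces of $P$. Thus the pair $(E_k,E_k\cap E_{>k})$ in $D_\A$ is a bundle over $Z$ with fiber $(P_{\mathcal W},J)$, where $J$ is the preimage of $|\mathcal W|$.

No center is contained in an earlier exceptional divisor. Therefore $o,[E_1],\ldots,[E_{k-1}]$ are pulled back from the manifold containing $Z$ and vanish on the fiber, while $[E_k]$ restricts to the pullback of $\eta\in H^1(P;\Z_2)$. By \eqref{eq:ok}, we are reduced to showing that $J$ is $\eta$-acyclic.

Both $P$ and $|\mathcal W|$ are $\eta$-acyclic, so
$$H_*(P_{\mathcal W},J;\eta)\cong H_*(P,|\mathcal W|;\eta)=0.$$
Since $P$ is orientable, \eqref{eq:duality} shows that $P\setminus|\mathcal W|$ is $\eta$-acyclic. By Lemma~\ref{lem:even}, so is $P_{\mathcal W}$. Hence $J$ is $\eta$-acyclic, as required.

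(b) The map $(D_\A,E)\to(D,|\A|)$ is a relative homeomorphism. So the maps $E\to|\A|$ and $D_\A\to D$ have the same relative homology with coefficients twisted by $o$. By Lemma~\ref{lem:even} and duality in $D$, this relative homology in degree $i$ is
$$H_i(D,D\setminus|\A|;o)\cong H^{n-1-i}(|\A|;o+o_D).$$
Since $o+o_D=[D]$ on $D$, the stated sequence is the exact sequence of the map $E\to|\A|$.
\end{proof}

\begin{proposition}\label{prop:addtorsion}
Let $n\ge86$, let $q\ge3$ be odd, and let $2\le i\le n-3$. Some iterated blow-up of $M$ has the homology of $M$ with one summand $\Z_q$ added in degree $i$.
\end{proposition}

\begin{proof}
Let $0\le j\le n-46$, and choose $e\in\{1,2\}$ with $e\equiv n-1\pmod 2$. Take $V$, $\alpha$, $\beta$ and $\A$ from Proposition~\ref{prop:moore}. By Lemmas~\ref{lem:product} and~\ref{lem:free}, both $(V,\alpha,\beta)$ and $(V,\beta,\alpha)$ occur.

Each of the two triples gives a preparation $N\to M$ and a divisor $D\supset V$ in which $\A$ is even. The map $N_\A\to M$ is again a preparation, and it sends $E$ into $C$. By Proposition~\ref{prop:link}(a) and Lemma~\ref{lem:split}, some iterated blow-up $\widehat M$ of $M$ satisfies
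$$H^l(\widehat M)\cong H^l(M)\oplus H_{n-1-l}(E;o)\qquad\text{for all }l.$$
We compute the last summand from Proposition~\ref{prop:link}(b).

For $(V,\alpha,\beta)$, the group $H_*(E;o)\cong H_*(|\A|;\alpha)$ is a single $\Z_q$ in degree $j+1$. Thus $\Z_q$ is added to $H^{n-2-j}$, that is, to $H_{n-3-j}$.

For $(V,\beta,\alpha)$, we have $H_*(E;o)\cong H^{n-2-*}(|\A|;\alpha)$. The group $H^*(|\A|;\alpha)$ is a single $\Z_q$ in degree $j+2$. Thus $\Z_q$ is added to $H^{j+3}$, that is, to $H_{j+2}$.

As $j$ varies, the two cases cover the degrees $43\le i\le n-3$ and $2\le i\le n-44$. For $n\ge86$ no degree is left out.
\end{proof}

\section{Homology groups of real toric manifolds}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Necessity is part of Proposition~\ref{prop:necessary}. Let $(b_0,\ldots,b_n)$ be admissible. For $n\le2$ the possible sequences are $(1,1)$, $(1,2,1)$ and $(1,b,0)$. They are realized by the circle, the torus and Example~\ref{ex:base}(a). So let $n\ge3$.

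Suppose first that $b_n=0$. If $n$ is even, start from Example~\ref{ex:base}(a) with $b=b_1$, and add the remaining summands one at a time by Proposition~\ref{prop:addfree}(a).

If $n$ is odd, then $b_i>0$ for some odd $i\le n-2$, because the alternating sum vanishes. Start from Example~\ref{ex:base}(b) for this $i$. The missing summands lie in degrees $1,\ldots,n-1$, and there are as many of even degree as of odd degree. Add them in pairs by Proposition~\ref{prop:addfree}(b). In both cases every intermediate manifold is projective and has $H_n=0$, so it is non-orientable and the proposition applies again.

Now suppose that $b_n=1$. If $n$ is even, then symmetry and the vanishing of the alternating sum force $b_{n/2}$ to be even. Define $c_0,\ldots,c_{n-1}$ by
$$c_i=\begin{cases}b_i,&\text{if }i<n/2,\\ b_i/2,&\text{if }i=n/2,\\ 0,&\text{if }i>n/2.\end{cases}$$
Then $c_{n-1}=0$. If $n-1$ is odd, the alternating sum of the $c_i$ is half that of the $b_i$, so it vanishes. Hence $(c_0,\ldots,c_{n-1})$ is admissible. By the first case it is realized by a projective real toric manifold $N$ with free homology. By \eqref{eq:circlebundle}, the manifold $S(N)$ has free homology with ranks $b_0,\ldots,b_n$.
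\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Necessity is again part of Proposition~\ref{prop:necessary}. If $b_n=0$, take the manifold given by Theorem~\ref{thm:betti} and add the cyclic summands of the $T_i$ one at a time by Proposition~\ref{prop:addtorsion}. This works for all $n\ge86$.

If $b_n=1$, define $c_i$ as in the preceding proof. Put $T'_i=T_i$ for $i<(n-1)/2$ and $T'_i=0$ for $i>(n-1)/2$. If $n$ is odd, put $T'_{(n-1)/2}=T$, with $T$ as in (T2). Since $n-1\ge86$, the first case gives a projective real toric manifold $N$ of dimension $n-1$ with $H_i(N)\cong R^{c_i}\oplus T'_i$. By \eqref{eq:circlebundle}, the group $H_i(S(N))$ has rank $b_i$, and its torsion subgroup is $T'_i\oplus T'_{n-1-i}\cong T_i$, where $T'_{-1}=0$.
\end{proof}

\end{document}
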